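# Counting the connected regions of a ReLU network is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expressive power of a ReLU network is commonly measured by its number of linear regions, originally defined as the maximal connected sets on which the network is affine. Counting these regions was known to be #P-hard, but its exact complexity had not been determined. We show that it is PSPACE-complete, for open as well as closed regions, and already for networks with two inputs. We also find the exact depth at which this hardness begins. For open regions it takes two hidden layers. For closed regions one suffices, and it is even PSPACE-complete to decide whether the two definitions give the same number on a network with one hidden layer. Finally, we show that deciding whether a network's decision region is connected is PSPACE-complete, both for two inputs and for one hidden layer.

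## 1 Introduction

There are several reasons to care about how a ReLU network divides its input space into connected pieces.

- The number of linear regions is a standard measure of expressive power. In the papers that introduced this measure, and in much subsequent work, a region is a maximal *connected* set on which the network is affine [17, 14, 2, 11]. Such regions depend only on the represented function, and not on the network representing it.
- Exact counting algorithms often count activation patterns instead [20]. Many patterns can belong to one region, so one would like to know the cost of merging them.
- For a classifier, the basic geometric object is the set of positively classified inputs. Its connectedness has been studied experimentally [7] and in terms of the architecture [15]. Its number of components is a second established measure of expressive power [4, 6].

Stargalla, Hertrich and Reichman [21] began a systematic study of the complexity of region counting. They distinguish six definitions in use, including an open and a closed version of connected regions. They prove #P-hardness for all six, and give polynomial-space algorithms for three. For connected regions, their results leave the exact complexity open. In particular, it was not known whether these regions are any harder to count than activation patterns, whose number is a #P function.

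We settle this question, and with it the complexity of deciding connectedness of the decision region. The results are as follows.

| | one input | two inputs | one hidden layer | two hidden layers |
|---|---|---|---|---|
| counting open regions | in #P | PSPACE-complete | in #P | PSPACE-complete |
| counting closed regions | in #P | PSPACE-complete | PSPACE-complete | PSPACE-complete |
| connected decision region | in coNP | PSPACE-complete | PSPACE-complete | PSPACE-complete |

Depth is unrestricted in the first two columns, and input dimension in the last two. All three problems remain in polynomial space when neither is restricted. Hence, unless $\mathrm{PSPACE}=\mathrm P^{\#\mathrm P}$, counting connected regions does not reduce to counting activation patterns, and the table gives the smallest input dimension and depth at which each problem becomes PSPACE-hard.

The most delicate case is that of closed regions with one hidden layer. We construct a network in which just two cells of the underlying hyperplane arrangement carry the same affine function. These cells lie far apart, and it is PSPACE-hard to tell whether a lower-dimensional set joins them into one region.

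After related work (Section 2) and definitions (Section 3), we give the upper bounds in Section 4. Section 5 treats networks with two inputs, and Section 6 treats shallow networks. Section 7 lists some remaining questions. Complete proofs are in the appendix.

## 2 Related work

The closest work is that of Stargalla et al. [21], whose definitions we follow. Besides #P-hardness, they prove that for two or more hidden layers it is NP-hard to decide whether there is more than one region. This strengthens an earlier NP-hardness result of Wang [23]. Zanotti [25] observed that a lower-dimensional set can join two full-dimensional parts of a closed region. Masden [13] computes the topology of decision boundaries from an explicit, possibly exponentially large, cell complex.

Simulating Boolean formulas by ReLUs is the usual route to NP-hardness of network verification [12]. Grohe, Standke, Steegmans and Van den Bussche [10] first decode the truth assignment from the binary digits of one real input, and so prove that testing whether a one-input network is nonzero is NP-hard. Our Lemma 5.1 uses the same combination of decoding and simulation. Bit extraction goes back at least to Bartlett, Maiorov and Meir [3], and folding of the input space appears in [14]. To count regions we must also control the network where decoding fails. For this we use Yarotsky's device of summing bump functions over well-separated subgrids [24].

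Connectivity is known to be PSPACE-hard in other succinct settings. These include motion planning [18], graphs described by circuits [16], semilinear and semialgebraic sets [5], and solution graphs of CNF formulas [9]. We reduce from the last of these in Section 6. Goldberg [8] proves a related result on following paths in succinct planar grids. Our construction in Section 5 adapts the known simulation of formulas by series and parallel connections in a grid [1], arranged so that no additional components arise.

## 3 Preliminaries

### 3.1 Networks

Let $\sigma(u)=\max(0,u)$. A *network* with $m$ inputs and $d$ hidden layers is a sequence of affine maps $T_0,\dots,T_d$, with rational coefficients written in binary. It represents the function
$$f=T_d\circ\sigma\circ T_{d-1}\circ\dots\circ\sigma\circ T_0:\mathbb R^m\to\mathbb R,$$
where $\sigma$ acts coordinatewise.

The identity, the absolute value, and the minimum and maximum of two numbers have networks of constant size. So any circuit built from these operations and affine maps can be converted to a network in polynomial time. We will also use
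$$\operatorname{clip}(u)=\sigma(u)-\sigma(u-1),\qquad \operatorname{tent}(u)=\sigma(u+1)-2\sigma(u)+\sigma(u-1)=\sigma(1-|u|).$$

### 3.2 Regions

A *piece* of $f$ is an affine function that agrees with $f$ on a nonempty open set. For a piece $g$, write $Z_g=\{x: f(x)=g(x)\}$.

- An *open region* is a connected component of the interior of some $Z_g$.
- A *closed region* is a connected component of some $Z_g$ that has nonempty interior.

These are the open connected regions and closed connected regions of [21, Definitions 4 and 5]. We denote their numbers by $R_{\rm o}(f)$ and $R_{\rm c}(f)$. Equivalently, the open regions are the components of the set of points near which $f$ is affine.

The *decision region* of $f$ is $\{x:f(x)>0\}$. We regard the empty set and the empty graph as connected.

**Example 3.1.** Checking the cases $w\ge|y|$, $0\le w<|y|$, $-|y|<w<0$ and $w\le-|y|$ gives
$$\sigma(w+y)+\sigma(w-y)-2\sigma(w)=\sigma(|y|-|w|). \tag{3.1}$$
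This function has four nonzero pieces $\pm y\pm w$, each on one sector of the plane. It vanishes on two further sectors, which meet only at the origin. So it has six open regions and five closed regions. ∎

### 3.3 Complexity

Completeness of decision problems refers to polynomial-time many-one reductions. A counting problem is *PSPACE-complete* if it is computable in polynomial space and every language in PSPACE can be decided in polynomial time with it as an oracle. Our reductions use at most two oracle calls.

We use Savitch's theorem that nondeterministic and deterministic polynomial space coincide [19], and the PSPACE-completeness of evaluating quantified Boolean formulas [22].

For a CNF formula $\psi$, identify assignments with vectors in $\{-1,1\}^n$. The *solution graph* of $\psi$ has the satisfying assignments as vertices. Two are adjacent if they differ in one coordinate.

**Theorem 3.2 (Gopalan, Kolaitis, Maneva and Papadimitriou [9]).** *For 3-CNF formulas, it is PSPACE-complete to decide whether the solution graph is connected. It is also PSPACE-complete to decide whether two given solutions lie in the same component.*

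## 4 Upper bounds

A network has exponentially many activation patterns, but each determines a polyhedron with a short description. Whether two such polyhedra touch can be decided by linear programming. Merging them into regions is therefore a reachability problem in an implicitly given graph.

**Theorem 4.1.** *Given a network, $R_{\rm o}$, $R_{\rm c}$ and the number of components of the decision region can be computed in polynomial space.*

In the remaining cases of the table, no reachability test is needed.

**Proposition 4.2.** *On networks with one input, $R_{\rm o}=R_{\rm c}$, this function is in #P, and connectedness of the decision region is in coNP. On networks with one hidden layer, $R_{\rm o}$ is in #P.*

## 5 Networks with two inputs

We first show that a small network can place exponentially many bumps in the plane, with heights prescribed by a Boolean circuit. The representation is exact on all of $\mathbb R^2$. This matters because an error, however small, could change the number of regions.

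**Lemma 5.1.** *Fix a function $\Lambda$ that is represented by a network and satisfies*
$$0\le\Lambda(x,y)\le\sigma(1-\max(|x|,|y|)).$$
*Given a Boolean circuit computing $h:\{0,\dots,2^n-1\}^2\to\mathbb N$ in binary, one can construct in polynomial time a two-input network representing $z\mapsto\sum_p h(p)\Lambda(z-p)$.*

Next we encode a quantified formula as a *picture*, that is, a rectangular array of black and white pixels. Two pixels are *4-adjacent* if they share a side, and *8-adjacent* if they share a side or a corner.

**Lemma 5.2.** *To every quantified Boolean formula $\Phi$ one can associate a picture with the following properties.*

1. *Its dimensions, its number of black pixels, and the colour of any given pixel are computable in time polynomial in $|\Phi|$.*
2. *Under either adjacency, its white pixels form one component if $\Phi$ is true, and two if $\Phi$ is false.*

To prove the next theorem, we make a network vanish exactly on the white pixels. We triangulate the black pixels and choose heights so that no two of their triangles carry the same piece. Each such triangle then contributes exactly one region under either definition.

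**Theorem 5.3.** *On networks with two inputs, each of the following problems is PSPACE-complete:*

1. *deciding whether $R_{\rm o}\le K$, for $K$ given in binary;*
2. *deciding whether $R_{\rm c}\le K$;*
3. *deciding whether the decision region is connected.*

*The first two problems remain hard under the promise that $R_{\rm o}=R_{\rm c}\in\{K,K+1\}$.*

## 6 Networks with one or two hidden layers

We now bound the depth and let the input dimension grow.

### 6.1 Decision regions and open regions

Let $\psi$ be a CNF formula in $n$ variables. We may assume that its clauses are nonempty and that no clause mentions a variable twice. For a clause $C$, let $L_C(x)$ be the sum of $x_i$ over its positive literals and of $-x_i$ over its negative literals. On an assignment, $L_C=-|C|$ if $C$ is false, and $L_C\ge2-|C|$ if $C$ is true. Define
$$G(x)=\sum_{i=1}^n\operatorname{tent}(x_i)+2\sum_{C\in\psi}\operatorname{clip}\bigl(2(2-|C|-L_C(x))\bigr). \tag{6.1}$$
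This is a bounded, nonnegative function with one hidden layer. A *sign vector* of $x$ is any $a\in\{-1,1\}^n$ with $a_ix_i\ge0$ for all $i$.

**Lemma 6.1.** *The function $G$ vanishes at every solution of $\psi$, and is at most $1$ on the segment between two adjacent solutions. Every sign vector of a point of $U=\{x:G(x)<3/2\}$ is a solution. Taking sign vectors induces a bijection between the components of $U$ and those of the solution graph.*

The set $U$ is the decision region of $3/2-G$. One further neuron, in a second layer, turns the components of $U$ into open regions.

**Theorem 6.2.** *Deciding connectedness of the decision region is PSPACE-complete on networks with one hidden layer. Computing $R_{\rm o}$ is PSPACE-complete on networks with two hidden layers.*

### 6.2 Closed regions

With one hidden layer, the open regions are the cells of a hyperplane arrangement. Closed regions differ from them only in that cells carrying the same piece may be joined, as in Example 3.1. This difference alone is enough for PSPACE-hardness.

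**Theorem 6.3.** *On networks with one hidden layer, computing $R_{\rm c}$ is PSPACE-complete. Deciding whether $R_{\rm c}=R_{\rm o}$ is PSPACE-complete as well.*

The proof starts from two solutions $s,t$ of $\psi$ and adds two coordinates. The first lets us create two unbounded cells on which the network is zero. A path between them on which the network stays nonpositive must enter $U$ in the orthant of $s$ and leave it in the orthant of $t$. The second coordinate, through (3.1), lifts any such path into the zero set.

It remains to prevent all other mergers. We arrange that the two special cells lie on opposite sides of *every* hyperplane. We can then perturb the biases so that these two cells keep their common piece, while every other cell gets a piece of its own.

## 7 Conclusion

We have determined the complexity of counting connected linear regions, and of deciding whether a decision region is connected. These problems are PSPACE-complete, and we have located the input dimension and the depth at which each becomes so.

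Our results do not determine the complexity of two other quantities from [21]: the number of distinct pieces, and the least number of full-dimensional cells in a polyhedral complex on whose cells the network is affine. The latter involves an optimisation over exponentially large objects, so it may be harder still.

Theorem 6.3 also relies on an exact coincidence between two pieces. It would be interesting to know the complexity of our three problems when the weights are randomly perturbed.

## A Proofs

We repeatedly use the following elementary fact.

**(F)** If a space $X$ is a finite union of nonempty connected sets that are closed in $X$, then the components of $X$ correspond to the components of the intersection graph of these sets.

Indeed, the unions belonging to the graph components are connected, closed and pairwise disjoint, and there are finitely many of them.

### A.1 Proof of Theorem 4.1

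A *pattern* $a$ declares each hidden neuron active or inactive. Replace $\sigma$ by the identity at active neurons, and by zero at inactive ones. The input of each neuron then becomes an affine function of $x$, and so does the output, which we call $f^a$. All these functions are computable in polynomial time.

Let $P_a$ be the polyhedron on which these affine inputs are $\ge0$ for active neurons and $\le0$ for inactive ones. By induction on the layers, $f=f^a$ on $P_a$, and the $P_a$ cover $\mathbb R^m$. Call $a$ *proper* if $P_a$ has nonempty interior. The interiors of the proper $P_a$ have dense union.

Each proper pattern $a$ determines one open region and one closed region: those for the piece $f^a$ that contain the interior of $P_a$. By density, every region arises in this way. We describe when two proper patterns $a,b$ with $f^a=f^b=g$ determine the same region.

*Closed regions.* The set $Z_g$ is the union of the polyhedra $P_c\cap\{f^c=g\}$ over all patterns $c$. By (F), $a$ and $b$ determine the same closed region if and only if they are connected in the intersection graph of these polyhedra.

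*Open regions.* Call two proper patterns $c,c'$ with piece $g$ *linked* if $P_c\cap P_{c'}$ has dimension at least $m-1$. Linked patterns determine the same open region. This is clear if the two interiors meet. Otherwise a hyperplane separates the two polyhedra, and a relative interior point of their intersection is interior to their union.

Conversely, let $V$ be an open region for $g$. By density, $V$ is covered by the proper $P_c$ with piece $g$. Remove from $V$ the intersections of all unlinked pairs. These are finitely many polyhedra of dimension at most $m-2$, so the remaining set $V'$ is connected. Different components of the link graph cover disjoint, relatively closed subsets of $V'$. Hence only one of them meets $V'$. So $a$ and $b$ determine the same open region if and only if they are connected in the link graph.

In both graphs, adjacency is decidable in polynomial time by linear programming. By Savitch's theorem, reachability is decidable in polynomial space. We count the regions by enumerating the proper patterns and counting those not equivalent to a lexicographically smaller one.

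*Decision region.* This is the union of the convex sets $P_a\cap\{f^a>0\}$, each of which is closed in it. We apply (F) to the nonempty ones and count in the same way. ∎

### A.2 Proof of Proposition 4.2

With one input, the regions of either kind correspond to the maximal nondegenerate intervals on which $f$ is affine. Their number is one more than the number of breakpoints. Each breakpoint is an endpoint of some $P_a$, so it is a rational of polynomial length. We can test whether a rational is a breakpoint by propagating left and right slopes through the network. Counting breakpoints, written as reduced fractions, is therefore in #P.

The decision region is disconnected if and only if there are $x_1<x_2<x_3$ with $f(x_1)>0$, $f(x_2)\le0$ and $f(x_3)>0$. After guessing three patterns, this is a system of linear inequalities. So connectedness is in coNP.

With one hidden layer, use $\sigma(u)=(u+|u|)/2$ and combine neurons that have the same hyperplane. This gives $f=g+\sum_j c_j|\ell_j|$, where $g$ is affine, all $c_j\ne0$, and the hyperplanes $\ell_j=0$ are distinct.

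The function is not affine near a point lying on exactly one hyperplane. Such points are dense in each hyperplane, so it is not affine near any point of a hyperplane. Thus $R_{\rm o}$ is the number of feasible strict sign vectors of the $\ell_j$, which is a #P function. ∎

### A.3 Proof of Lemma 5.1

We may assume $n\ge2$. Split the sum according to the 16 residue classes of $p$ modulo 4. After translating the input, it suffices to represent
$$\sum_{0\le a,a'<2^k}h'(a,a')\,\Lambda(x-4a,\,y-4a'), \tag{A.1}$$
where $k=n-2$ and $h'$ is given by a circuit.

*Distance to the grid.* Let $d_j(u)$ be the distance from $u$ to $\{4a:0\le a<2^j\}$. This set is symmetric about $c_j=2(2^j-1)$. Hence
$$d_0(u)=|u|,\qquad d_j(u)=d_{j-1}(c_j-|u-c_j|).$$
So $d=d_k$ has a network of polynomial size.

*Decoding.* Put $u_k=u$, and for $j=k-1,\dots,0$ put
$$b_j=\operatorname{clip}(u_{j+1}-4\cdot2^j+2),\qquad u_j=u_{j+1}-4\cdot2^jb_j .$$
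Write $\rho(u)=u_0$. All $b_j$ lie in $[0,1]$, for every real $u$.

Suppose $u_{j+1}=4a+e$ with an integer $0\le a<2^{j+1}$ and $|e|\le1$. The argument of clip is then at least $1$ if $a\ge2^j$, and at most $-1$ otherwise. By induction, if $u=4a+e$ with $0\le a<2^k$ and $|e|\le1$, then the $b_j$ are the binary digits of $a$, and $\rho(u)=e$.

*Evaluation.* Feed the decoded digits of $x$ and $y$ into the circuit for $h'$, using $\min$, $\max$ and $u\mapsto1-u$ for its gates. Let $o_j\in[0,1]$ be the output for the digit of weight $2^j$. The network returns $\sum_j2^j\min(\mu,o_j)$, where
$$\mu=\sigma\bigl(\min\{\Lambda(\rho(x),\rho(y)),\ 1-d(x),\ 1-d(y)\}\bigr).$$

If $d(x)>1$ or $d(y)>1$, then $\mu=0$, and every term of (A.1) is zero as well.

Otherwise $x=4a+e$ and $y=4a'+e'$, with $|e|=d(x)\le1$ and $|e'|=d(y)\le1$. The hypothesis on $\Lambda$ gives $\mu=\Lambda(e,e')\in[0,1]$, and the $o_j$ are the digits of $h'(a,a')$. The network returns $h'(a,a')\Lambda(e,e')$, which is the only term of (A.1) that can be nonzero. ∎

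### A.4 Proof of Lemma 5.2

Let $\Phi=Q_1z_1\cdots Q_nz_n\,\varphi$ with $\varphi$ quantifier-free. For a bit string $a$ of length at most $n$, let $\operatorname{val}(a)$ be the truth value obtained by fixing the first $|a|$ variables to $a$ and quantifying the rest.

A *claim of level $k$* is a pair $(a,\theta)$ with $|a|=n-k$ and $\theta:\{0,1\}\to\{0,1\}$. It is *true* if $\theta(\operatorname{val}(a))=1$. The formula $\Phi$ corresponds to the claim consisting of the empty string and the identity.

For $k\ge1$ we have $\operatorname{val}(a)=\operatorname{val}(a0)\circ\operatorname{val}(a1)$, where $\circ$ is $\wedge$ or $\vee$ according to the next quantifier. For $b\in\{0,1\}$, define the following claims of level $k-1$:
$$X_b=(a0,\ u\mapsto[u\ne b]),\qquad Y_b=(a1,\ u\mapsto\theta(b\circ u)).$$
If $b\ne\operatorname{val}(a0)$, then $X_b$ is true. If $b=\operatorname{val}(a0)$, then $X_b$ is false and $Y_b$ is equivalent to $(a,\theta)$. Consequently:

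$(*)$ At least one of $X_0\vee Y_0$ and $X_1\vee Y_1$ is true. Both are true if and only if $(a,\theta)$ is true.

We give each claim a picture whose first and last columns are white. At level 0 we use the following pictures, with `.` for white and `#` for black.

```
true:  . . . .        false:  . . # .
       . # # .                . . # .
```

At level $k\ge1$, place the pictures of $X_0$ and $X_1$ side by side, identifying the last column of the first with the first column of the second. Do the same with $Y_0$ and $Y_1$ underneath. Between the two halves insert a row that is black except in the first, middle and last columns. These three columns are entirely white, and we call them *bars*.

A picture of level $k$ has width $3\cdot2^k+1$ and height $3\cdot2^k-1$. Its number of black pixels depends only on $k$, and satisfies $\beta_0=2$ and $\beta_k=4\beta_{k-1}+3\cdot2^k-2$. The colour of a pixel is found by descending at most $n$ levels and evaluating $\varphi$ at most once. This proves the first property.

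For the second, we show by induction, for either adjacency, that every white pixel is connected to the first or last column, and that these columns are connected to each other exactly when the claim is true. This is evident at level 0.

At a higher level, two adjacent white pixels lie in a common subpicture unless one of them is in the inserted row. In that case it lies on a bar, and the other pixel lies on that bar or shares a side with it. So the inserted row only joins the two halves of each bar.

By induction, every white pixel is thus connected to a bar. The left and middle bars are connected exactly when $X_0\vee Y_0$ is true, and the middle and right bars exactly when $X_1\vee Y_1$ is true. Now $(*)$ completes the induction. ∎

### A.5 Proof of Theorem 5.3

Membership follows from Theorem 4.1. For hardness, take the picture of a formula $\Phi$ from Lemma 5.2. Any polynomial-time computable function of the pixel coordinates has a circuit that can be constructed in polynomial time, so Lemma 5.1 applies to it.

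*Decision region.* Identify pixels with lattice points. Let $h$ be the indicator function of the white pixels of the picture, and let $\Lambda(x,y)=\sigma(1-\max(|x|,|y|))$. The decision region of the resulting network is a union of open squares of side 2, one centred at each white pixel. Two squares meet exactly when their pixels are 8-adjacent. So the region is connected if and only if $\Phi$ is true.

*The function for linear regions.* Surround the picture by a ring of black pixels, and declare all pixels outside the ring white. Let $\beta$ be the number of black pixels, which we can compute. Under either adjacency there are now two white components if $\Phi$ is true, and three otherwise.

Realise each pixel as a closed $2\times2$ square whose corners have even coordinates, with all black pixels inside $[0,S]^2$. Let $Z$ be the union of the white pixels. Divide each pixel into four unit squares, and each unit square into four triangles by its diagonals. The *vertices* of this triangulation are the corners and centres of the unit squares.

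Put $L=(2S+1)^2$ and $B=8SL^3+1$. Each vertex $p\in[0,S]^2$ has a distinct index
$$\iota(p)=1+2p_1+2(2S+1)p_2\in\{1,\dots,L\}.$$
Define
$$h(p)=\begin{cases}0&\text{if }p\in Z,\\ 1+B\iota(p)+B^2\iota(p)^2+B^3\iota(p)^3&\text{otherwise.}\end{cases}$$

Let $f$ be the function that is affine on each triangle and agrees with $h$ at the vertices. It is the sum of the bumps $\sigma(1-|x|-|y|)$ placed at the corners and the bumps $\sigma(1-2\max(|x|,|y|))$ placed at the centres, weighted by $h$. Two applications of Lemma 5.1 give a network for $f$.

**Claim 1.** *The zero set of $f$ is $Z$.*

Clearly $f$ vanishes on $Z$. Since $h\ge0$, its zero set is the union of the simplices all of whose vertices lie in $Z$. If such a simplex has a centre as a vertex, it lies in a white pixel.

The only other case to check is a side of a unit square. One of its endpoints has an odd coordinate in the direction of that side. Every pixel containing this endpoint contains the whole side, so the side lies in $Z$. This proves the claim.

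**Claim 2.** *The $16\beta$ triangles in black pixels carry pairwise different nonzero pieces.*

The pieces are nonzero because the centres have positive height. Suppose two different such triangles $T,T'$ carry the same piece $g$. We first show that they have the same vertices of positive height.

Suppose $p$ is such a vertex of $T$ but is not a vertex of $T'$. The edge vectors of $T'$ generate the lattice of all vertices. So $p$ is an affine combination of the vertices of $T'$ with integer coefficients. These have absolute value at most $2S$, since each barycentric coordinate has a gradient of $\ell_1$-norm 2 and vanishes somewhere in $[0,S]^2$.

Applying $g$ gives a nontrivial relation $\sum_q\alpha_qh(q)=0$ among at most four distinct vertices of positive height, with integers $|\alpha_q|\le2S$. Put $D_j=\sum_q\alpha_q\iota(q)^j$ for $j=0,\dots,3$. Then $\sum_jD_jB^j=0$ and $|D_j|<B$. Reducing modulo $B$ repeatedly shows that all $D_j$ are zero. This contradicts the nonsingularity of the Vandermonde matrix.

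In particular, $T$ and $T'$ share their centre vertex $c$, so they lie in one unit square. That square has opposite corners $r\in T\setminus T'$ and $r'\in T'\setminus T$. Both must have height zero. Then $h(c)=(g(r)+g(r'))/2=0$, a contradiction. This proves the claim.

By Claim 2, for each nonzero piece $g$ the interior of $Z_g$ is the interior of a single triangle. So $g$ contributes one open and one closed region. By Claim 1, the open regions of the zero piece correspond to the white components under 4-adjacency, and its closed regions to those under 8-adjacency.

Hence $R_{\rm o}(f)=R_{\rm c}(f)$ equals $16\beta+2$ if $\Phi$ is true, and $16\beta+3$ otherwise. Take $K=16\beta+2$. ∎

### A.6 Proof of Lemma 6.1

At a solution, all terms of (6.1) vanish. On the segment between adjacent solutions we have $L_C\ge2-|C|$ by linearity, and at most one tent term is nonzero. So $G\le1$ there.

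Let $x\in U$ have a sign vector $a$, and suppose that $a$ falsifies a clause $C$. Summing over the variables of $C$, and using $|u|\ge1-\operatorname{tent}(u)$, we get
$$L_C(x)=-\sum_{i\in C}|x_i|\le-|C|+\sum_{i\in C}\operatorname{tent}(x_i)<\tfrac32-|C|.$$
Then $C$ contributes 2 to $G(x)$, which is impossible. So $a$ is a solution.

For a solution $a$, let $U_a$ be the set of points of $U$ that have $a$ as a sign vector. It contains $a$ and is closed in $U$. Move linearly from a point $x\in U_a$ to $a$. Each $|x_i|$ moves monotonically towards 1, so no tent term increases. Each $L_C$ either stays at least $2-|C|$ or increases, so no clause term increases. Hence $U_a$ is connected.

A point of $U$ has at most one zero coordinate, because $\operatorname{tent}(0)=1$. So for $a\ne b$, the sets $U_a$ and $U_b$ can meet only if $a$ and $b$ are adjacent. In that case both contain $(a+b)/2$. The intersection graph of the $U_a$ is therefore the solution graph, and (F) applies. ∎

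### A.7 Proof of Theorem 6.2

The upper bounds are given by Theorem 4.1. The first hardness statement follows from Lemma 6.1 and Theorem 3.2, applied to the network $3/2-G$.

For the second, let $H(x,y)=G(x)-3/2+|y|$ and $f=\sigma(H)$. This function has two hidden layers. We determine where it is locally affine.

At a point with $H=0$, the function $f$ has a minimum but is not locally constant, since we can increase $|y|$. So it is not locally affine there.

On $\{H<0\}$, the function is zero. This set retracts onto $U\times\{0\}$ along vertical segments, so it has as many components as $U$.

On $\{H>0\}$, the function is locally affine exactly where $y\ne0$ and $G$ is locally affine at $x$. Each open region $V$ of $G$ thus yields two components, namely
$$\{(x,y):x\in V,\ \pm y>\max(0,\,3/2-G(x))\}.$$

It follows that the solution graph has exactly $R_{\rm o}(f)-2R_{\rm o}(G)$ components. Two oracle calls therefore decide whether it is connected. ∎

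### A.8 Proof of Theorem 6.3

The upper bounds again follow from Theorem 4.1. Let $\psi$ be a 3-CNF formula with $n$ variables and $q$ clauses, and let $s,t$ be solutions. We construct a function $f$ with one hidden layer such that
$$R_{\rm o}(f)-R_{\rm c}(f)=\begin{cases}1&\text{if $s$ and $t$ are connected in the solution graph,}\\0&\text{otherwise.}\end{cases} \tag{A.2}$$

**Step 1: an entrance and an exit.** With $G$ as in (6.1) and a new coordinate $w$, let
$$E(x,w)=G(x)-\tfrac54+2\sum_{i=1}^n\operatorname{clip}(-s_ix_i-2-3w)+2\sum_{i=1}^n\operatorname{clip}(-t_ix_i-2+3w).$$
Put $M=6n+2q+3$, so that $|E|\le M-1$ everywhere.

Let $v=(4^{-1},\dots,4^{-n},1)\in\mathbb R^{n+1}$. Expand all tent and clip terms of $E$ into ReLUs. The linear part of each ReLU argument takes a value of modulus at least $4^{-n}$ on $v$. We can therefore compute an integer $W\ge4$ such that every such argument has modulus at least 1 at $\lambda v$, whenever $|\lambda|\ge W-1$.

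On each of these two rays, the arguments belonging to one tent or clip term have the same sign. So that term is locally constant. Thus $E$ equals a constant $e_+$ near the ray $\lambda\ge W-1$, and a constant $e_-$ near the ray $\lambda\le-(W-1)$.

Define $r(w)$ to be $0$ for $|w|\le1$, to be $-M$ for $2\le|w|\le W$, and to be $-e_\pm$ for $\pm w\ge W+1$. Interpolate linearly in between, and put
$$f_0(x,w)=E(x,w)+r(w).$$

**Claim 3.** *If $s$ and $t$ are connected, there is a path from $-(W-1)v$ to $(W-1)v$ on which $f_0\le-1/4$. Conversely, if there is a path from $\{w\le-1\}$ to $\{w\ge1\}$ on which $f_0<1/4$, then $s$ and $t$ are connected.*

For the first statement, note that $f_0\le-1$ on the slab $-W\le w\le-2$. Within this slab we go from $-(W-1)v$ to $(s,-2)$.

Next we go straight to $(s,0)$. On this segment $G$ and the second sum in $E$ vanish. For $w\le-1$, the first sum contributes at most $6n(-1-w)$, while $r(w)=-M(-1-w)$. For $w\ge-1$, both are zero. So $f_0\le-5/4$ on the segment.

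We then follow edges of the solution graph to $(t,0)$, keeping $w=0$. Both sums vanish and $G\le1$, so $f_0\le-1/4$. The rest of the path is symmetric to its beginning.

For the converse, take a subpath that runs from $w=-1$ to $w=1$ inside $|w|\le1$. There $r=0$, so $G<3/2$, and the $x$-coordinates stay in $U$. At the initial point, $2\operatorname{clip}(1-s_ix_i)<3/2$ for every $i$, which forces $s_ix_i>0$. Likewise $t_ix_i>0$ for every $i$ at the final point. By Lemma 6.1, $s$ and $t$ are connected. This proves the claim.

**Step 2: two opposite cells.** Add another coordinate $y$ and put
$$f_1(x,w,y)=f_0(x,w)+\sigma(w+y)+\sigma(w-y)-2\sigma(w).$$
By (3.1), $\min_yf_1=f_0$. Moreover, with $\bar v=(v,0)$, the function $f_1$ vanishes near $\pm\lambda\bar v$ for all large $\lambda$.

No ReLU argument in $f_1$ is constant along $\bar v$. Using $\sigma(\ell)=\ell+\sigma(-\ell)$, we can therefore write
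$$f_1=g+\sum_{i=1}^kc_i\,\sigma(\ell_i),$$
where $g$ is affine, every $c_i\ne0$, and every affine function $\ell_i$ strictly increases along $\bar v$. For large $\lambda$, all $\ell_i$ are negative near $-\lambda\bar v$, so $g=0$. They are all positive near $\lambda\bar v$, so $\sum_ic_i\ell_i=0$.

**Step 3: perturbing the biases.** Let $D$ be a positive common denominator of the numbers $c_i\ell_i(0)$. Put
$$\varepsilon_i=2^i\varepsilon\quad(i<k),\qquad\varepsilon_k=-\sum_{i<k}\varepsilon_i .$$
Choose the rational $\varepsilon>0$ so that $\sum_i|\varepsilon_i|<\min(1/D,1/4)$ and every $|\varepsilon_i/c_i|<1/4$. Polynomially many bits suffice. Our network is
$$f=\sum_{i=1}^kc_i\,\sigma(\ell_i'),\qquad\text{where }\ell_i'=\ell_i+\varepsilon_i/c_i.$$
Then $\sup|f-f_1|<1/4$, and still $\sum_ic_i\ell_i'=0$.

For $I\subseteq[k]=\{1,\dots,k\}$, let $C_I$ be the open polyhedron on which $\ell'_i>0$ for $i\in I$ and $\ell'_i<0$ for $i\notin I$. Call the nonempty $C_I$ *cells*, and let $P$ be their number. On $C_I$, the function $f$ equals $g_I=\sum_{i\in I}c_i\ell_i'$.

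**Claim 4.** *If $I\ne J$ and $g_I=g_J$, then $\{I,J\}=\{\emptyset,[k]\}$.*

The difference $g_I(0)-g_J(0)$ is a multiple of $1/D$ plus $\sum_I\varepsilon_i-\sum_J\varepsilon_i$. The latter term has modulus less than $1/D$, so it must vanish. By uniqueness of binary expansions, exactly one of the two sets contains $k$, say $I$. But then $\sum_I\varepsilon_i\le0\le\sum_J\varepsilon_i$, with equality only for $I=[k]$ and $J=\emptyset$. This proves the claim.

The cells $A=C_\emptyset$ and $B=C_{[k]}$ carry the zero piece. For large $\lambda$ they contain $-\lambda\bar v$ and $\lambda\bar v$, respectively. The neurons for the breakpoints $\pm2$ of $r$ show that $A\subseteq\{w<-1\}$ and $B\subseteq\{w>1\}$.

For any piece $g$, the interior of $Z_g$ lies in the closure of the union of the cells carrying $g$. So, by Claim 4, each cell other than $A$ and $B$ accounts for exactly one open and one closed region. Since $A$ and $B$ have disjoint closures, $R_{\rm o}(f)=P$. Furthermore, $R_{\rm c}(f)=P-1$ if $A$ and $B$ lie in the same component of $\{f=0\}$, and $R_{\rm c}(f)=P$ otherwise.

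**Step 4: the zero set.** Only two neurons of $f$ involve $y$. They contribute $\sigma(w+y+\delta_1)+\sigma(w-y+\delta_2)$, for small constants $\delta_1,\delta_2$. Put $y_0=(\delta_2-\delta_1)/2$ and $\alpha(w)=w+(\delta_1+\delta_2)/2$. By (3.1),
$$f(x,w,y)=h(x,w)+\sigma\bigl(|y-y_0|-|\alpha(w)|\bigr), \tag{A.3}$$
where $h(x,w)=f(x,w,y_0)=\min_yf(x,w,y)$. Since $f_0=\min_yf_1$, we have $|h-f_0|<1/4$ everywhere.

Suppose $A$ and $B$ lie in one component of $\{f=0\}$. This set is a finite union of polyhedra, so it contains a path from $A$ to $B$. On the projection of this path to the coordinates $(x,w)$ we have $h\le0$, hence $f_0<1/4$. By Claim 3, $s$ and $t$ are connected.

Conversely, suppose $s$ and $t$ are connected. Claim 3 gives a path from $-(W-1)v$ to $(W-1)v$ on which $h<0$. We extend it along the two rays.

For $\lambda\ge W-1$, the only neurons that change sign at $(\lambda v,y_0)$ are those for the breakpoints $W$ and $W+1$ of $r$. These breakpoints have moved by less than $1/4$. Since the perturbation changes no linear part, $h(\lambda v)$ is first a negative constant, then affine, and finally zero. So $h\le0$ on this ray, and similarly on the opposite ray.

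For large $\lambda$, we now have a path from $-\lambda v$ to $\lambda v$ on which $h\le0$, with $h=0$ at both ends. Lift it by setting
$$y=y_0+|\alpha(w)|-h(x,w).$$
By (A.3), $f$ vanishes on the lifted path. At each end $|y_0|\le|\alpha(w)|$, so (A.3) also shows that $f$ vanishes on the vertical segment down to $y=0$. These segments end at $-\lambda\bar v\in A$ and $\lambda\bar v\in B$. Thus $A$ and $B$ lie in one component of $\{f=0\}$.

This proves (A.2). By Theorem 3.2, and because PSPACE is closed under complement, deciding whether $R_{\rm c}=R_{\rm o}$ is PSPACE-hard.

**Step 5: counting.** Finally, let $f^+=\sum_i\sigma(\ell_i')$, which has the same cells as $f$. On a cell $C_I$ we have $\sum_{i\in I}\ell'_i>\sum_{i\in J}\ell'_i$ for every $J\ne I$. Different cells therefore carry different pieces of $f^+$, and $R_{\rm c}(f^+)=P$.

Hence $s$ and $t$ are connected if and only if $R_{\rm c}(f)<R_{\rm c}(f^+)$. Two oracle calls on networks with one hidden layer decide this. ∎
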